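\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KR}{K_0(R\mbox{\rm -mod},\oplus)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{The Goursat Group via Generating Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog presented the Grothendieck group $\KR$ of finitely presented modules over an arbitrary ring $R$ in two ways by pairs of matrices, and identified it with the $0$-dimensional homology of a complex of such pairs. A short, self-contained proof of this theorem is given. A matrix pair is read as a module with a distinguished tuple, and the isomorphism comes from a single instance of the Goursat relation, in which one of the tuples generates the module. Neither the calculus of matrix pairs nor the theorem on elementary moves between presentation matrices is needed. The proof also shows that one of the three families of relations defining the Goursat group is redundant.
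\end{abstract}

\maketitle
\pagestyle{plain}

Fix an associative ring $R$ with identity and an integer $n\geq 1$. Consider the pairs $(B\mid A)$ of matrices over $R$ of sizes $m\times p$ and $m\times n$, with $m$ and $p$ arbitrary. Following Herzog~\cite{Her}, write $(B\mid A)\leq (B'\mid A')$ if
$$UB=B'V\quad\mbox{and}\quad UA=A'+B'W$$
for some matrices $U$, $V$, $W$. Identifying two pairs when each lies below the other gives the set $L_n(R)$ of {\em $n$-ary matrix pairs} $[B\mid A]$. Put $0_n:=[\zero\mid I_n]$. The {\em Goursat group} $G(R)$ is the abelian group with generators $\bigsqcup_{n\geq1}L_n(R)$ and relations
\begin{gather*}
[B,A\mid A']-[B\mid A']=[B,A'\mid A]-[B\mid A],\tag{G1}\\
\left[\begin{array}{cc|cc}B&\zero&A&\zero\\ \zero&B'&\zero&A'\end{array}\right]=[B\mid A]+[B'\mid A'],\tag{G2}\\
0_n=0.\tag{G3}
\end{gather*}
The {\em $0$-dimensional Goursat group} $G_0(R)$ is the abelian group with generators $L_1(R)$, subject to (G1) for single columns $A$, $A'$ and to $0_1=0$. The Grothendieck group $\KR$ is generated by the isomorphism classes $\{M\}$ of finitely presented left $R$-modules, subject to $\{M\oplus N\}=\{M\}+\{N\}$. An $m\times l$ matrix $C$ presents the module $M_C:=R^l/R^mC$. The purpose of this article is to give a simpler proof of the Isomorphism Theorem of \cite[\S 2.4]{Her}.\bigskip

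\noindent{\bf Theorem~\ref{triangle}.} There are natural isomorphisms
$$G_0(R)\stackrel{\iota}{\longrightarrow}G(R)\stackrel{\gamma}{\longrightarrow}\KR\stackrel{\kappa}{\longrightarrow}G_0(R),$$
with $\iota[B\mid A]=[B\mid A]$ and $\gamma[B\mid A]=\{M_{(B,A)}\}-\{M_B\}$, whose three cyclic composites are identities.\bigskip

\noindent Its homological form \cite[\S 3.3]{Her} then follows from the definitions.\bigskip

\noindent{\bf Corollary~\ref{H0}.} The $0$-dimensional homology $H_0(R)$ of the complex of nondegenerate matrix pairs is naturally isomorphic to $\KR$.\bigskip

Here is the idea. A matrix pair is the class $[M,\ba]$ of a finitely presented module with a distinguished tuple. In these terms (G1) reads
$$[M,\ba]+[M/\ba,\bb]=[M,\bb]+[M/\bb,\ba].$$
If $\bb$ generates $M$, the last term vanishes. What remains says both that $[M,\bb]$ is independent of the choice of generators and that $\{M\}\mapsto[M,\bb]$ inverts $\gamma$. To invert $\iota$, one factors out the entries of a tuple one at a time.

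The only earlier proof known to us is Herzog's. It defines $\kappa$ on matrices, quotes the theorem that any two presentation matrices of a module are connected by four kinds of elementary moves \cite[Theorem 6.1]{Lick}, and checks invariance under each kind by the matrix calculus of \cite[\S 1.1]{Her}. A further block matrix identity in $G(R)$ is needed to close the triangle. The present proof dispenses with the theorem on moves, the calculus and the block identity. Of the invariance checks it retains only Herzog's transposition of adjacent columns.

The tools that we use are not new. Lemma~\ref{dictionary} is the standard correspondence between positive-primitive formulae and their free realizations; see Prest \cite[Lemma 1.1.13 and \S 1.2.2]{Prest}. The automorphism which shows that $\gamma$ is well defined is familiar from Schanuel's Lemma, and is the module form of the elimination in \cite[\S 2.2]{Her}. Comparing two sets of generators through their union goes back to Tietze and Fitting. There are also real-valued relatives of $\gamma$ in the theory of Sylvester rank functions. Li \cite[\S 3]{Li} studies $\dim M-\dim (M/N)$ as a function of a submodule $N\subseteq M$, and Liu and Zhang \cite[\S 4]{LZ} pass between rank functions and valuations on the lattices $L_n(R)$. Our contribution is the observation that, on pointed modules, the Goursat relation itself carries out the change of generators.

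The first section translates matrix pairs into pointed modules, and the second proves Theorem~\ref{triangle}. The third deduces Corollary~\ref{H0} and, for completeness, recasts Herzog's computation of the $1$-dimensional homology of a field. No proof relies on a result from the references.

Throughout, modules are finitely presented left $R$-modules. Tuples are finite and nonempty, and are treated as columns when multiplied by matrices; $\ba\bb$ denotes concatenation. We write $M/\ba$ for the quotient of $M$ by the submodule generated by the entries of $\ba$, which is again finitely presented. A tuple of $M$ keeps its name in every quotient of $M$ and in every direct sum $M\oplus N$.

\section{Matrix Pairs and Pointed Modules}

An {\em $n$-pointed module} $(M,\ba)$ is a module $M$ together with a tuple $\ba\in M^n$. A {\em morphism} $(M,\ba)\to(N,\bb)$ is a homomorphism $M\to N$ that carries $\ba$ to $\bb$. Given a pair $(B\mid A)$, the module $M_{(B,A)}$ has generators $\by,\bx$ and defining relations
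$$B\by+A\bx=\zero.$$
We call $(M_{(B,A)},\bx)$ the {\em realization} of $(B\mid A)$.

\begin{lemma}\label{dictionary}
Every pointed module is isomorphic to a realization. Moreover, $(B\mid A)\leq(B'\mid A')$ if and only if there is a morphism $(M_{(B',A')},\bx')\to(M_{(B,A)},\bx)$.
\end{lemma}

\begin{proof}
Given $(M,\ba)$, take a finite presentation of $M$ with generators $\by$, write $\ba=D\by$, and adjoin generators $\bx$ with relations $D\by-\bx=\zero$. This proves the first claim.

A morphism as in the second claim is an assignment $\bx'\mapsto\bx$, $\by'\mapsto V\by+W\bx$ for which $B'V\by+(A'+B'W)\bx=\zero$ in $M_{(B,A)}$. That equation holds exactly when $(B'V,\,A'+B'W)=U(B,A)$ for some $U$.
\end{proof}

Thus $L_n(R)$ is the set of classes $[M,\ba]$ of $n$-pointed modules, two of which are equivalent when there are morphisms between them in both directions. For example, if $\ba\in M^n$, then
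\begin{equation}\label{summand}
[M\oplus N,\ba]=[M,\ba],
\end{equation}
by means of the inclusion and the projection. The zero maps show that $[M,\zero]=0_n$ for every $M$.

\section{The Grothendieck Group}

In this section we rewrite the Goursat relations for pointed modules, and then invert $\gamma$ and $\iota$ in turn.

\subsection{The Goursat Relations}
Deleting a column of a presentation matrix amounts to factoring out the corresponding generator. So if $(M,\ba\bb)$ realizes $(B\mid A,A')$, then
\begin{equation}\label{faces}
\begin{aligned}
{}[B,A\mid A']&=[M,\bb], &\qquad [B\mid A']&=[M/\ba,\bb],\\
{}[B,A'\mid A]&=[M,\ba], & [B\mid A]&=[M/\bb,\ba].
\end{aligned}
\end{equation}
The block pair in (G2) is realized by a direct sum. By Lemma~\ref{dictionary}, the relations of $G(R)$ are therefore precisely the following, for which we keep the same labels:
\begin{align*}
[M,\ba]+[M/\ba,\bb]&=[M,\bb]+[M/\bb,\ba] &&(\ba,\bb\mbox{ in }M),\tag{G1}\\
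[M\oplus N,\ba\bb]&=[M,\ba]+[N,\bb] &&(\ba\mbox{ in }M,\ \bb\mbox{ in }N),\tag{G2}\\
[M,\zero]&=0.\tag{G3}
\end{align*}
The relations of $G_0(R)$ are (G1) and (G3) for tuples of length one. In particular, $\iota:G_0(R)\to G(R)$ is well defined.

\subsection{The Isomorphism $\gamma:G\to K_0$}
Since $M_{(B,A)}/\bx=M_B$, the rule for $\gamma$ takes the following form.

\begin{proposition}\label{gamma}
The rule $\gamma[M,\ba]=\{M\}-\{M/\ba\}$ defines an isomorphism $G(R)\to\KR$. Its inverse is given by $\theta\{M\}=[M,\bb]$, where $\bb$ is any tuple that generates $M$.
\end{proposition}

\begin{proof}
Suppose that $[M,\ba]=[N,\bb]$, and let $f:(M,\ba)\to(N,\bb)$ be a morphism. The automorphism $(u,v)\mapsto(u,v-f(u))$ of $M\oplus N$ carries $\ba+\bb$ to $\ba$. A morphism in the other direction likewise gives an automorphism that carries $\ba+\bb$ to $\bb$. Hence
$$(M/\ba)\oplus N\;\cong\;(M\oplus N)/(\ba+\bb)\;\cong\;M\oplus(N/\bb),$$
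and $\gamma$ is well defined on generators. It sends both sides of (G1) to $\{M\}-\{M/\ba\bb\}$. It respects (G2) because $(M\oplus N)/\ba\bb=(M/\ba)\oplus(N/\bb)$, and (G3) because $M/\zero=M$.

Now let $\bb$ generate $M$. Then $M/\bb=0$, so for every tuple $\ba$ in $M$, (G1) and (G3) give
\begin{equation}\label{key}
[M,\ba]=[M,\bb]-[M/\ba,\bb]
\end{equation}
in $G(R)$. If $\ba$ also generates $M$, the last term vanishes. Thus $\theta\{M\}:=[M,\bb]$ depends only on the isomorphism class of $M$. By (G2), $\theta$ is additive, and so defines a homomorphism $\KR\to G(R)$. As $\bb$ generates $M/\ba$, Equation~(\ref{key}) says that $\theta\gamma=1$. Finally, $\gamma\theta\{M\}=\{M\}-\{M/\bb\}=\{M\}$.
\end{proof}

\subsection{The Isomorphism $\iota:G_0\to G$}
For $\ba=(a_1,\ldots,a_n)$, put $\ba_{>i}:=(a_{i+1},\ldots,a_n)$, with the understanding that $M/\ba_{>n}=M$.

\begin{proposition}\label{iota}
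The morphism $\iota:G_0(R)\to G(R)$ is an isomorphism, with inverse
$$\sigma[M,\ba]=\sum_{i=1}^n\,[M/\ba_{>i},\,a_i].$$
\end{proposition}

\begin{proof}
Morphisms of pointed modules descend to the quotients in this sum, so $\sigma$ is a well-defined function from each $L_n(R)$ to $G_0(R)$. By its definition, it respects (G3) and satisfies
\begin{equation}\label{chain}
\sigma[M,\ba\bb]=\sigma[M,\bb]+\sigma[M/\bb,\ba].
\end{equation}
It respects (G2), because (\ref{chain}) and (\ref{summand}) give
$$\sigma[M\oplus N,\ba\bb]=\sigma[M\oplus N,\bb]+\sigma[M\oplus(N/\bb),\ba]=\sigma[N,\bb]+\sigma[M,\ba].$$
Transposing $a_i$ and $a_{i+1}$ affects only the part $[P,a_{i+1}]+[P/a_{i+1},a_i]$ of the sum, where $P=M/\ba_{>i+1}$, and this part is symmetric in the two elements by (G1) in $G_0(R)$. So $\sigma[M,\ba]$ does not depend on the order of the entries. In particular $\sigma[M,\ba\bb]=\sigma[M,\bb\ba]$, which by (\ref{chain}) means that $\sigma$ respects (G1).

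We thus have a homomorphism $\sigma:G(R)\to G_0(R)$, and the case $n=1$ of its definition gives $\sigma\iota=1$. On the other hand,
$$\gamma\iota\sigma[M,\ba]=\sum_{i=1}^n\bigl(\{M/\ba_{>i}\}-\{M/\ba_{>i-1}\}\bigr)=\{M\}-\{M/\ba\}=\gamma[M,\ba].$$
Since $\gamma$ is injective, $\iota\sigma=1$.
\end{proof}

\subsection{The Isomorphism Theorem}
It remains to return to matrices. A ring morphism $f:R\to S$ acts on the Goursat groups by applying $f$ to matrix entries, and on the Grothendieck group by $S\otimes_R-$.

\begin{theorem}[Herzog]\label{triangle}
For every ring $R$, the rules
\begin{align*}
\iota&:G_0(R)\to G(R), & [B\mid A]&\mapsto[B\mid A],\\
\gamma&:G(R)\to\KR, & [B\mid A]&\mapsto\{M_{(B,A)}\}-\{M_B\},\\
\kappa&:\KR\to G_0(R), & \{M_A\}&\mapsto\sum_{i=1}^n\,[A_1,\ldots,A_{i-1}\mid A_i]
\end{align*}
define isomorphisms, natural in $R$. Here $A_1,\ldots,A_n$ are the columns of $A$, and the first summand is read as $[\zero\mid A_1]$. Each of $\kappa\gamma\iota$, $\iota\kappa\gamma$ and $\gamma\iota\kappa$ is an identity.
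\end{theorem}

\begin{proof}
By Propositions~\ref{gamma} and~\ref{iota}, $\gamma$ and $\iota$ are isomorphisms. Define $\kappa:=(\gamma\iota)^{-1}=\sigma\theta$, so that the three composites are identities. If $\bx$ is the tuple of standard generators of $M_A$, then
$$\kappa\{M_A\}=\sigma[M_A,\bx]=\sum_{i=1}^n\,[M_{(A_1,\ldots,A_i)},\,x_i]=\sum_{i=1}^n\,[A_1,\ldots,A_{i-1}\mid A_i],$$
where (\ref{summand}) is used for $i=1$. Naturality is visible in the formulae, since $S\otimes_RM_C\cong M_{f(C)}$ for every matrix $C$.
\end{proof}

Equation~(\ref{key}) also shortens the presentation of $G(R)$.

\begin{corollary}
The relations {\rm (G2)} follow from {\rm (G1)} and {\rm (G3)}.
\end{corollary}

\begin{proof}
Only (G1) and (G3) were used to define $\theta\{M\}$ and to obtain (\ref{key}), that is, $[M,\ba]=\theta\{M\}-\theta\{M/\ba\}$. This identity implies (G2) as soon as $\theta$ is additive. But if $\ba$ generates $M$, then together with (\ref{summand}) it gives $\theta\{M\}=[M\oplus N,\ba]=\theta\{M\oplus N\}-\theta\{N\}$.
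\end{proof}

\section{Homology}

In this section the complex of \cite[\S 3]{Her} is described by means of pointed modules.

\subsection{Faces and Degeneracy}
For $n\geq0$, let $Q_n(R)$ be the free abelian group on $L_{n+1}(R)$, and let $\epsilon:Q_0(R)\to Q_{-1}(R):=\bZ$ send every generator to $1$. For $n\geq1$ the boundary is $\partial_n=\sum_{i=0}^n(-1)^i(E_i-N_i)$, where $E_i$ moves the column $A_i$ of $[B\mid A_0,\ldots,A_n]$ to the left of the bar and $N_i$ deletes it. As in (\ref{faces}),
$$E_i[M,\ba]=[M,\hat{\ba}_i]\quad\mbox{and}\quad N_i[M,\ba]=[M/a_i,\hat{\ba}_i],$$
where $\hat{\ba}_i$ is $\ba=(a_0,\ldots,a_n)$ with $a_i$ omitted. These operations respect morphisms, and so are well defined. Operations on two different entries commute, and the two orders occur in $\partial\partial$ with opposite signs. Also $\epsilon\partial_1=0$, so $Q_*(R)$ is a complex.

For $n\geq1$, a generator $[M,\ba]$ is {\em degenerate} if $E_i[M,\ba]=N_i[M,\ba]$ for some $i$. The projection $M\to M/a_i$ supplies a morphism in one direction, so this happens exactly when some endomorphism $e$ of $M$ kills $a_i$ and fixes the other entries. In that case the two $i$-faces cancel in the boundary. If $n\geq2$, the remaining faces are degenerate, because $e$ descends to every $M/a_j$. If $n=1$, they cancel as well, because $1-e$ fixes $a_i$ and kills the other entry. The degenerate generators therefore span a subcomplex, which is zero in dimensions $\leq 0$. The quotient $C_*(R)$ is the {\em complex of nondegenerate matrix pairs}, and $H_n(R)$ denotes its homology.

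\subsection{$0$-Dimensional Homology}
By the preceding paragraph, $H_0(R)=\ker\epsilon/\im\partial_1$ may be computed in $Q_*(R)$.

\begin{corollary}[Herzog]\label{H0}
The rule $[B\mid A]\mapsto[B\mid A]-0_1$ induces a natural isomorphism $G_0(R)\to H_0(R)$. Hence $H_0(R)\cong\KR$, naturally in $R$.
\end{corollary}

\begin{proof}
The boundaries $\partial_1[M,(a,b)]=[M,b]-[M/a,b]-[M,a]+[M/b,a]$ are the relators (G1) of $G_0(R)$. So $G_0(R)=Q_0(R)/(\im\partial_1+\bZ\,0_1)$. The stated rule is the projection of $Q_0(R)=\ker\epsilon\oplus\bZ\,0_1$ onto its first summand, which contains $\im\partial_1$. It therefore induces an isomorphism onto $H_0(R)$, which is natural because ring morphisms preserve $0_1$. Now compose with $\kappa$.
\end{proof}

\subsection{$1$-Dimensional Homology of a Field}
The following is the computation of \cite[\S 3.5]{Her}, with vectors in place of matrices.

\begin{proposition}[Herzog]
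If $k$ is a field, commutative or not, then $H_1(k)\cong(k^{\times})_{\ab}/\{\pm1\}$.
\end{proposition}

\begin{proof}
By (\ref{summand}), every class $[M,\ba]$ has a representative in which $\ba$ spans $M$, and this representative is unique up to isomorphism. By the endomorphism criterion, it is nondegenerate if and only if each entry is nonzero and lies in the span of the others. So $C_1(k)$ is free on the classes $\langle r\rangle$, $r\in k^\times$, given by $a_1=ra_0\neq0$. These are cycles: both $E$-faces equal $[k,1]$, and both $N$-faces equal $0_1$.

A nondegenerate triple spans a line or a plane. On a line, $a_1=ra_0$ and $a_2=sa_1$ with arbitrary $r,s\in k^\times$. The $N$-faces are degenerate, and the boundary is $\langle s\rangle-\langle sr\rangle+\langle r\rangle$. The quotient of $C_1(k)$ by these boundaries is $(k^\times)_{\ab}$.

In a plane, the triple is defined by one relation $c_0a_0+c_1a_1+c_2a_2=0$ with arbitrary $c_i\in k^\times$. Now the $E$-faces are degenerate, and the boundary is
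$$-\langle-c_2^{-1}c_1\rangle+\langle-c_2^{-1}c_0\rangle-\langle-c_1^{-1}c_0\rangle.$$
Its image in $(k^\times)_{\ab}$ is the class of $-1$.
\end{proof}

\end{document}
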